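# Jointly concave connection costs: Facility Location with submodular penalties and Inventory Routing beyond stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider metric facility location with a connection cost that is one concave function, with diminishing returns, of the distances of all clients together. The main special case is *facility location with submodular penalties*, where any set of clients may be rejected at a price given by a submodular function.

We give a randomized $e/(e-1)\approx1.582$-approximation algorithm. The best previous ratio for submodular penalties was $2$. Following Byrka and Lewandowski, we treat penalties as concave costs. We then exchange them for client multiplicities. The new ingredient is a prefix inequality that makes this exchange possible when clients interact.

We also give an $O(\log\log T)$-approximation algorithm for *inventory routing with facility location* over $T$ days with arbitrary tours. Earlier guarantees for this problem required the routes to be stars.

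**Keywords:** Facility location · Submodular penalties · Inventory routing · Approximation

## 1 Introduction

An instance of uncapacitated facility location (UFL) consists of facilities $F$ with opening costs $f_i\ge0$, clients $C$, and a metric $d$. The task is to choose $S\subseteq F$ minimizing $f(S)+\sum_j d(j,S)$. In facility location with penalties (FLP), a client may instead be rejected at its own price.

The price of rejection need not be additive. For example, a contract covering many sites may be lost as soon as one site is refused. Hayrapetyan, Swamy and Tardos [13] introduced facility location with submodular penalties (FLSP), which captures such costs. Here we have a value oracle for a submodular function $h:2^C\to\mathbb R_{\ge0}$. We choose $S\subseteq F$ and $R\subseteq C$ to minimize
$$f(S)+\sum_{j\notin R}d(j,S)+h(R).$$

Clients also interact when they share a vehicle. In inventory routing with facility location (IRPFL), proposed by Jiao and Ravi [15], there are days $1,\dots,T$. A demand point $\delta=(j,t)$ requests $q_\delta$ units at client $j$ by day $t$. Delivering them on day $\tau\le t$ incurs a holding cost $H_{\delta,\tau}$, which is nonincreasing in $\tau$. Facilities are opened once, and each delivery tour starts and ends at one of them. We minimize the sum of opening costs, tour lengths and holding costs.

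In the *uncapacitated* variant a tour carries any load. In the *capacitated* variants it carries at most $U$ units, and demands are either *splittable* or *unsplittable*. Unsplittable demands satisfy $q_\delta\le U$.

### 1.1 Previous work

Li [16] obtained the ratio $1.488$ for UFL by combining LP rounding [3,6] with the JMS algorithm [14]. Recently, Hajiaghayi, Mahdian and Mirrokni [12], building on [18], reached the hardness threshold of about $1.463$ due to Guha and Khuller [10]. Byrka and Lewandowski [4] proved the ratio $1.488$ for FLP. They extended it to NCC-FL, where each client pays its own nondecreasing concave function of its distance.

Submodular penalties have remained well behind. The algorithm of [13] has ratio $1+\rho$, where $\rho$ is the ratio of an LP-based algorithm for UFL. Chudak and Nagano [5] gave faster algorithms through the Lovász extension, and Du, Lu and Xu [7] gave a primal-dual $3$-approximation. The best ratio we know of is $2$, due to Li, Du, Xiu and Xu [17]. They also give a general reduction with ratio $1/(1-e^{-1/\rho})$, which exceeds $2$ even for $\rho=1.463$.

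For inventory routing with one given depot, Bosman and Olver [2] gave an $O(\log\log T)$-approximation. With facility location, constant ratios are known when the routes are stars [4,15]. We know of no earlier guarantee for general tours over a general horizon.

### 1.2 Jointly concave connection costs

Call $G:\mathbb R_{\ge0}^C\to\mathbb R_{\ge0}$ a *jointly concave cost* if there is a map $m:\mathbb R_{\ge0}^C\to\mathbb R_{\ge0}^C$ such that
$$G(v)\le G(u)+m(u)\cdot(v-u)\quad\text{for all }u,v,\tag{1}$$
$$m(u)\ge m(v)\quad\text{whenever }u\le v.\tag{2}$$
Vectors are compared coordinatewise. Condition (1) says that $G$ is concave and nondecreasing. Condition (2) says that moving some clients farther away never raises the marginal cost of any client. We assume that $G$ and $m$ can be evaluated in polynomial time.

The problem JCC-FL asks for a nonempty $S\subseteq F$ minimizing
$$\mathrm{cost}(S)=f(S)+G\big((d(j,S))_{j\in C}\big).$$
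It contains NCC-FL and FLSP, as we show in Section 4.

Condition (2) cannot be dropped. A sum, over groups of clients, of the smallest distance in the group satisfies (1). Such a function encodes set cover: place the sets far apart and let each group consist of the copies of one element.

| | previous work | our results |
|---|---|---|
| FLSP | $2$ [17] | $1.582$ |
| JCC-FL | – | $1.582$ |
| IRPFL, all three variants | – | $O(\log\log T)$ |

*Table 1. Approximation ratios.*

### 1.3 Our results

Table 1 lists our guarantees. All algorithms are randomized, and the bounds hold in expectation.

1. We prove a prefix inequality for a mixture of clustered rounding and JMS (Theorem 1). This is the main technical step.
2. We deduce an $e/(e-1)$-approximation for JCC-FL (Theorem 2).
3. We obtain the same ratio for FLSP, even with concave connection costs and a non-monotone $h$ (Theorem 3). This shows that $2$ is not the approximation threshold of FLSP. We do not determine the threshold, which lies between $1.463$ and $1.582$.
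4. We extend the single-depot bound $O(\log\log T)$ to all three variants of IRPFL (Theorem 4).

From [4] we take the idea that a penalty is a concave connection cost. Our elimination of penalties by giving clients multiplicities resembles a step in [4]. There the elimination is done separately for each client. We do it for all clients at once, using a tangent of $G$ at a random point.

Several other tools are known. Random thresholds for penalties appear in [8,17]. Random scaling of the fractional solution appears in [16,19], and mixtures with JMS in [3,16]. Lemmas 2 and 3 are versions of results from [6] and [14], proved here in the form we need.

## 2 Two algorithms for a fixed threshold

We write $[x]^+=\max\{x,0\}$. Let $y\in[0,1]^F$ satisfy $\sum_iy_i\ge1$. For a client $j$, a radius $\rho\ge0$ and $s\in(0,1]$, put
$$\theta_j(\rho)=\sum_{i:\,d(i,j)\le\rho}y_i,\qquad r_j(s)=\min\{\rho\ge0:\theta_j(\rho)\ge s\}.$$
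Let $r(s)=(r_j(s))_{j\in C}$. Since $\rho<r_j(s)$ exactly when $\theta_j(\rho)<s$, we have
$$r_j(s)=\int_0^\infty\mathbf 1[\theta_j(\rho)<s]\,d\rho,\qquad
\int_0^x r_j(s)\,ds=\int_0^\infty[x-\theta_j(\rho)]^+\,d\rho.\tag{3}$$
Our relaxation minimizes, over all such $y$,
$$L(y)=f\cdot y+\int_0^1G(r(s))\,ds.$$

**Lemma 1.** *A minimizer $y$ of $L$ can be computed in polynomial time, and $L(y)\le\mathrm{OPT}$.*

*Proof.* If $y$ is the indicator of $S$, then $r_j(s)=d(j,S)$ for every $s$. Hence $L(y)=\mathrm{cost}(S)$, which proves the inequality.

Let $n=|F|$. Let $d_j^1\le\dots\le d_j^n$ be the distances from $j$ to the facilities, and put $d_j^0=0$. For $X\subseteq C\times\{1,\dots,n\}$ define
$$v_j(X)=\sum_{k:\,(j,k)\in X}(d_j^k-d_j^{k-1}),\qquad\Phi(X)=G(v(X)).$$
Write $e_j$ for the $j$th unit vector. By (1),
$$G(u+te_j)-G(u)=\int_0^t m_j(u+t'e_j)\,dt'.$$
This increment is nonnegative, and by (2) it is nonincreasing in $u$. Thus $\Phi$ is monotone and submodular. Its Lovász extension
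$$\hat\Phi(z)=\int_0^1\Phi(\{(j,k):z_{j,k}>1-s\})\,ds$$
is therefore convex and nondecreasing on the unit cube. The ellipsoid method minimizes $f\cdot y+\hat\Phi(z)$ under linear constraints in polynomial time, with the greedy algorithm providing separation [9].

Let $Y_{j,k}$ be the $y$-mass of the $k$ facilities nearest to $j$. We impose the constraints on $y$ together with $z_{j,k}\ge1-Y_{j,k-1}$. For fixed $y$, an optimal choice is $z_{j,k}=[1-Y_{j,k-1}]^+$. Then $z_{j,k}>1-s$ exactly when $Y_{j,k-1}<s$. For this level set, the sum defining $v_j$ telescopes to $r_j(s)$. So the objective equals $L(y)$. ∎

For the rest of this section, fix $y$ and $s\in(0,1]$.

### 2.1 Clustered rounding

Represent the facilities by disjoint intervals of lengths $y_i$. For each client $j$, order the intervals by distance from $j$, and let $\Omega_j$ be the initial part of total length $s$.

Scan the clients by nondecreasing $r_j(s)$. Make $j$ a *center* if $\Omega_j$ is disjoint from the sets of all earlier centers. From the set of each center, independently choose one uniform point and open its facility. In addition, open each facility $i$ independently with probability $1-e^{-y_i'/s}$, where $y_i'$ is its length outside the centers' sets. Call the result $S_s$.

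**Lemma 2.** *We have $\mathbb E f(S_s)\le f\cdot y/s$. For every client $j$, always $d(j,S_s)\le3r_j(s)$, and*
$$\Pr[d(j,S_s)>\rho]\le e^{-\theta_j(\rho)/s}\quad\text{for all }\rho\ge0.$$

*Proof.* By a union bound, facility $i$ opens with probability at most $y_i/s$.

The set $\Omega_j$ meets $\Omega_{j'}$ for a center $j'$ with $r_{j'}(s)\le r_j(s)$. The facility chosen for $j'$ is within distance $r_j(s)+2r_{j'}(s)$ of $j$.

Finally, consider the facilities within distance $\rho$ of $j$. Suppose they have lengths $b_1,b_2,\dots$ inside the centers' sets and length $b_0$ outside. The probability that none opens is
$$e^{-b_0/s}\prod_{l\ge1}(1-b_l/s)\le e^{-\theta_j(\rho)/s}.\qquad∎$$

### 2.2 JMS with multiplicities

Give each client a multiplicity $\mu_j\ge0$, and leave out the clients of multiplicity zero. If no client remains, open the cheapest facility.

Otherwise, raise the budgets $\alpha_j$ of all unconnected clients uniformly from zero. An unconnected client offers $\mu_j[\alpha_j-d(i,j)]^+$ to facility $i$. A connected client offers $\mu_j[d(j,S)-d(i,j)]^+$, where $S$ is the current open set. A facility opens when its offers reach $f_i$. A client connects, and its budget stops, once $\alpha_j\ge d(j,S)$.

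**Lemma 3.** *The resulting set $S$ satisfies*
$$f(S)+\sum_j\mu_jd(j,S)\le\frac{f\cdot y}{s}+\sum_j\frac{2\mu_j}{s}\int_0^sr_j(u)\,du.$$

*Proof.* If no client remains, the cheapest facility costs at most $f\cdot y$. Otherwise, the budgets pay exactly for openings and connections, so the left side equals $\sum_j\mu_j\alpha_j$.

Fix a facility $i$ and a nonempty set $X$ of remaining clients, and write $d_j=d(i,j)$. For $l\in X$, consider the moment just before $\alpha_l$.

- A client $j$ with $\alpha_j\ge\alpha_l$ offers at least $\mu_j(\alpha_l-d_j)$ in the limit.
- A client $j$ with $\alpha_j<\alpha_l$ is connected at some distance $\rho$. Since $l$ is still unconnected, $\alpha_l\le\rho+d_j+d_l$. So $j$ offers at least $\mu_j(\alpha_l-2d_j-d_l)$.

The offers to $i$ never exceed $f_i$ in total. Therefore
$$\sum_{j\in X}\mu_j\big(\alpha_l-d_j-(d_j+d_l)\mathbf 1[\alpha_j<\alpha_l]\big)\le f_i.$$
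This also holds trivially if $\alpha_l=0$. Average over $l\in X$ with weights proportional to $\mu_l$. Each unordered pair contributes to the indicator term at most once, and we obtain
$$\sum_{j\in X}\mu_j(\alpha_j-2d_j)\le f_i.$$
Since $X$ was arbitrary, $\sum_j\mu_j[\alpha_j-2d(i,j)]^+\le f_i$.

Let $x_{ij}$ be the length of facility $i$ inside $\Omega_j$, divided by $s$. Then $\sum_ix_{ij}=1$ and $x_{ij}\le y_i/s$. Consequently,
$$\sum_j\mu_j\alpha_j\le\sum_i\frac{y_i}{s}f_i+2\sum_j\mu_j\sum_ix_{ij}d(i,j).$$
The last inner sum equals $\frac1s\int_0^sr_j(u)\,du$. ∎

## 3 Combining algorithms for JCC-FL

Put $a=1/e$ and $\kappa=0.235$.

**Algorithm 1.**

1. Compute $y$ by Lemma 1.
2. Choose $s$ uniformly from $[a,1]$.
3. With probability $1-\kappa$, return the clustered rounding $S_s$.
4. Otherwise, return the output of JMS with multiplicities $\mu=m(r(s))$.

### 3.1 Analysis: a prefix inequality

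For $s\in[a,1]$, the two lemmas above charge client $j$ the distance
$$B_j(s)=(1-\kappa)\,\mathbb E\,d(j,S_s)+\frac{2\kappa}{s}\int_0^sr_j(u)\,du.$$
Set $B_j(s)=0$ for $s<a$.

If $G$ were linear, it would suffice to compare the integrals of $B_j$ and $r_j$ over $[0,1]$. Our multiplicities change with $s$, so we need the comparison on every prefix.

**Theorem 1.** *For every client $j$ and every $x\in[0,1]$,*
$$\int_0^xB_j(s)\,ds\le\int_0^xr_j(s)\,ds.$$

We first derive the approximation ratio and prove Theorem 1 afterwards.

**Theorem 2.** *Algorithm 1 is an $e/(e-1)$-approximation algorithm for JCC-FL.*

*Proof.* Define
$$A(s)=G(r(s))+m(r(s))\cdot\big(B(s)-r(s)\big).$$
Apply (1) at $u=r(s)$ to the distances of the returned set $S$. Lemmas 2 and 3 then give
$$\mathbb E[\mathrm{cost}(S)\mid s]\le\frac{f\cdot y}{s}+A(s).$$
For $s<a$, condition (1) with $v=0$ gives $A(s)\ge G(0)\ge0$. Also, $\int_a^1ds/s=1$. Hence
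$$
\begin{aligned}
(1-a)\,\mathbb E\,\mathrm{cost}(S)&\le f\cdot y+\int_0^1A(s)\,ds\\
&=L(y)+\sum_j\int_0^1m_j(r(s))\big(B_j(s)-r_j(s)\big)\,ds.
\end{aligned}
$$

The vector $r(s)$ is a nondecreasing step function of $s$. By (2), $m_j(r(s))$ is a nonnegative, nonincreasing step function. It is thus a nonnegative combination of indicators of intervals $(0,x]$. By Theorem 1, every integral in the last sum is at most zero.

We conclude that $\mathbb E\,\mathrm{cost}(S)\le L(y)/(1-a)\le\frac e{e-1}\mathrm{OPT}$. ∎

### 3.2 Proving the prefix inequality

*Proof of Theorem 1.* The claim is immediate for $x\le a$, so let $x>a$. The proof has two steps. The first removes the metric and the parameter $x$. The second verifies the remaining inequality in one variable.

**Step 1: reduction to one variable.** For $s\in(0,1]$ and $\theta\in[0,1]$, define the nonnegative function
$$\varphi(s,\theta)=(1-\kappa)\Big(e^{-\theta/s}-e^{-1/s}+3e^{-1/s}\mathbf 1[\theta<s]\Big)+2\kappa\Big[1-\frac\theta s\Big]^+.$$
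Let $a\le s\le x$. By Lemma 2,
$$\Pr[d(j,S_s)>\rho]\le\big[e^{-\theta_j(\rho)/s}-e^{-x/s}\big]^++e^{-x/s}\mathbf 1[\rho<3r_j(s)].$$
Integrate over $\rho$. The last term contributes $3e^{-x/s}r_j(s)$. Using both identities in (3), we obtain
$$B_j(s)\le\int_{\{\rho:\,\theta_j(\rho)<x\}}\varphi\Big(\frac sx,\frac{\theta_j(\rho)}x\Big)\,d\rho.\tag{4}$$

In Step 2 we show that
$$\Psi(\theta):=\int_a^1\varphi(s,\theta)\,ds-(1-\theta)\le0\quad\text{for all }\theta\in[0,1].\tag{5}$$
Given (5), and since $a/x\ge a$, every $\theta\in[0,x)$ satisfies
$$\int_a^x\varphi\Big(\frac sx,\frac\theta x\Big)\,ds=x\int_{a/x}^1\varphi\Big(t,\frac\theta x\Big)\,dt\le x-\theta.$$
Integrating (4) over $s\in[a,x]$ and applying (3) proves the theorem.

**Step 2: proof of (5).** We need two constants. The first is a difference of values of the exponential integral:
$$K=\int_a^1\frac{e^{-1/s}}s\,ds=E_1(1)-E_1(e)=0.21938\ldots-0.01873\ldots$$
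In particular, $0.2006<K<0.2007$. Integration by parts gives the second:
$$I=\int_a^1e^{-1/s}\,ds=e^{-1}-e^{-1-e}-K<0.1431.$$

On $[0,a]$ we have
$$\Psi(\theta)=(1-\kappa)\Big(\int_a^1e^{-\theta/s}\,ds+2I\Big)+2\kappa(1-a-\theta)-(1-\theta).$$
This function is convex, so it suffices to check the endpoints. The map $s\mapsto e^{-a/s}$ is concave on $[a,1]$. Its integral is therefore at most $(1-a)e^{-2a/(1+a)}<0.3692$. Thus
$$
\begin{aligned}
\Psi(0)&<0.765\,(0.6322+0.2862)+0.47\cdot0.6322-1<0,\\
\Psi(a)&<0.765\,(0.3692+0.2862)+0.47\cdot0.2643-0.6321<0.
\end{aligned}
$$

On $[a,1]$, differentiation gives
$$\Psi'(\theta)=1-(1-\kappa)\Big(\int_a^1\frac{e^{-\theta/s}}s\,ds+3e^{-1/\theta}\Big)+2\kappa\ln\theta,$$
$$\theta\,\Psi''(\theta)=2\kappa+(1-\kappa)Q(\theta),\qquad Q(\theta)=e^{-\theta}-e^{-e\theta}-\frac{3e^{-1/\theta}}\theta.$$
We claim that $Q$ is nonincreasing on $[a,1]$. Its derivative is
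$$Q'(\theta)=e^{1-e\theta}-e^{-\theta}-3(1-\theta)\theta^{-3}e^{-1/\theta}.$$
There are two cases.

1. If $\theta\ge1/(e-1)$, then $e^{1-e\theta}\le e^{-\theta}$, so $Q'(\theta)\le0$.
2. If $a\le\theta<1/(e-1)$, then $e^{1-e\theta}\le1$ and $1-\theta>0.41$. The function $t^3e^{-t}$ increases on $[e-1,e]$ and exceeds $0.9$ at $t=e-1$. Hence $Q'(\theta)<1-3\cdot0.41\cdot0.9<0$.

It follows that for some $b\in[a,1]$, the function $\Psi$ is convex on $[a,b]$ and concave on $[b,1]$. Moreover, $\Psi(1)=0$ and
$$\Psi'(1)=1-(1-\kappa)(K+3/e)>1-0.765\,(0.2007+1.1037)>0.$$
On $[b,1]$, the function lies below its tangent at $1$, so it is at most zero. On $[a,b]$, it is at most $\max\{\Psi(a),\Psi(b)\}\le0$. This proves (5). ∎

## 4 Solving FLSP with the algorithm for JCC-FL

We treat a common generalization of FLSP and NCC-FL. A served client pays $g_j(d(j,S))$, where $g_j$ is nonnegative, nondecreasing and concave. The rejected set $R$ pays $h(R)$.

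**Theorem 3.** *There is an $e/(e-1)$-approximation algorithm for FLSP. The same ratio holds with connection costs $g_j$.*

*Proof.* Replace $g_j$ by its linear interpolation at $0$ and at the distances $d(i,j)$, extended as a constant beyond the largest distance. This changes the cost of no solution, and makes the right derivative $g_j'$ finite and computable. Define
$$c_v(R)=h(R)+\sum_{j\notin R}g_j(v_j),\qquad G(v)=\min_{R\subseteq C}c_v(R).$$
The function $c_v$ is submodular. It has a unique largest minimizer $R(v)$, which can be found in polynomial time [9]. Put $m_j(v)=0$ for $j\in R(v)$, and $m_j(v)=g_j'(v_j)$ otherwise.

Concavity of the functions $g_j$ gives
$$G(v)\le c_v(R(u))\le G(u)+m(u)\cdot(v-u),$$
which is (1).

For (2), let $u\le v$, $R=R(u)$ and $R'=R(v)$. Then
$$
\begin{aligned}
c_v(R\cup R')-c_v(R')&=h(R\cup R')-h(R')-\sum_{j\in R\setminus R'}g_j(v_j)\\
&\le h(R)-h(R\cap R')-\sum_{j\in R\setminus R'}g_j(u_j)\\
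&=c_u(R)-c_u(R\cap R')\le0.
\end{aligned}
$$
So $R\cup R'$ minimizes $c_v$, and maximality of $R'$ gives $R\subseteq R'$. Since every $g_j'$ is nonnegative and nonincreasing, (2) follows.

For nonempty $S$, the JCC-FL cost is exactly the cost of $S$ with its best rejected set. We run Algorithm 1 and reject that set. We return the cheaper of this solution and the one that opens nothing and rejects everyone. ∎

## 5 Approximation algorithms for IRPFL

For stars, [4] precomputes a concave inventory cost for each client. This is not possible when tours are shared. Instead, we give each arc of a fractional solution a penalty equal to its length, and spend this penalty on a partial connection to the open facilities. We use two known results.

- **Tree packing [1].** Consider a digraph with root $o$ and rational capacities, in which every other vertex has in-capacity at least its out-capacity. There is a weighted packing of arborescences rooted at $o$ that covers each $v\ne o$ with weight at least the maximum $o$–$v$ flow.
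- **Single-depot rounding [2, Sections 2–4].** A fractional solution puts weights on trees containing the depot, separately for each day. It also splits each demand over the days up to its deadline. The fraction on day $\tau$ is at most the weight of the day-$\tau$ trees containing the client. In any semimetric, one can find an integral solution in polynomial time whose expected tree and holding cost is $O(\log\log T)$ times the fractional optimum.

**Theorem 4.** *Each of the three variants of IRPFL has an $O(\log\log T)$-approximation algorithm.*

*Proof.* We solve a linear program with openings $y_i\in[0,1]$ and capacities $z_{vw,\tau}$ for all ordered pairs of points and all days. For each demand $\delta=(j,t)$ and each $\tau\le t$, there is a separate flow from $j$ that respects the day-$\tau$ capacities. Let $x_{\delta,\tau,i}$ be the amount ending at facility $i$. We require
$$\sum_{\tau,i}x_{\delta,\tau,i}=1,\qquad\sum_\tau x_{\delta,\tau,i}\le y_i.$$
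The objective is $f\cdot y+Z+H+W$, where
$$Z=\sum d(v,w)z_{vw,\tau},\qquad H=\sum H_{\delta,\tau}x_{\delta,\tau,i},\qquad W=\sum\frac{q_\delta}U d(i,j)x_{\delta,\tau,i}.$$
In the uncapacitated variant we take $W=0$.

An optimal IRPFL solution gives a feasible point, by sending flow along its tours. For this point $f\cdot y+Z+H=\mathrm{OPT}$. Also $W\le Z$, because each tour carries at most $U$ units. So the LP value is at most $2\,\mathrm{OPT}$.

**Step 1: opening facilities.** Open $S=S_{1/2}$ as in Lemma 2. Its expected cost is at most $2f\cdot y$, and $d(j,S)\le3r_j(1/2)$.

Decompose the flows into paths. Call a path from $j$ *long* if its end is at distance at least $d(j,S)/3$ from $j$. The facilities strictly closer than $r_j(1/2)$ have mass below $1/2$. Hence long paths carry at least half of every demand. In particular,
$$\sum_{\delta=(j,t)}\frac{q_\delta}U\,d(j,S)\le6W.\tag{6}$$

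**Step 2: passing to one depot.** Contract $S$ to a depot $o$ and take shortest-path distances. Points with $d(v,S)=0$ can be joined to $o$ for free. For every other $v$, every arc $vw$ and every day $\tau$, add capacity
$$z_{vw,\tau}\min\Big\{1,\frac{d(v,w)}{d(v,S)}\Big\}$$
to the arc $vo$. This costs $z_{vw,\tau}\min\{d(v,S),d(v,w)\}$, which is what a client at $v$ with multiplicity $z_{vw,\tau}$ and penalty $d(v,w)$ would pay. The total added cost is at most $Z$.

Consider a long path from a client $j$ with $\Delta=d(j,S)>0$. Take its shortest prefix of original length at least $\Delta/3$. Every arc $vw$ of this prefix has $0<d(v,S)<4\Delta/3$. Summing over these arcs gives
$$\sum_{vw}\min\Big\{1,\frac{d(v,w)}{d(v,S)}\Big\}\ge\frac14.$$
So a quarter of the flow on this path can be diverted to $o$, using only the new capacity generated by that flow. We can do this simultaneously for all long paths of one demand on one day.

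Now split each demand over the days in proportion to its long flow. Each fraction is at most twice the long flow of that day. The holding cost is therefore at most $2H$. After multiplying all capacities by $8$, each fraction can be sent to $o$.

Finally, give every arc a reverse copy, which balances in-capacity and out-capacity. The total capacity cost is at most $32Z$. Tree packing, applied to each day, yields a fractional single-depot solution of cost at most $32Z+2H$.

Single-depot rounding gives a schedule of expected cost $O(\log\log T)(Z+H)$. When we undo the contraction, each day's tree becomes a forest whose components contain open facilities. Doubling the forest gives tours. This completes the uncapacitated case.

**Step 3: capacities.** We use tour partitioning in the manner of [11]. First cut every splittable demand larger than $U$ into equal pieces of size in $(U/2,U]$. Serve each piece or demand of size $q>U/2$ by its own round trip, at cost at most $4q\,d(j,S)/U$.

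Along each tour, greedily divide the remaining demands into consecutive groups of load at most $U$. Serve the last group by the original tour. Every other group has load above $U/2$. Serve it by doubling its stretch of the tour and adding a round trip from its member closest to $S$. This round trip costs at most $4\sum q_\delta d(j,S)/U$, summed over the group.

No delivery day changes. By (6), the new routing cost is at most three times the old one plus $24W$. The total expected cost is $O(\log\log T)\cdot\mathrm{OPT}$. ∎

## References

1. Bang-Jensen, J., Frank, A., Jackson, B.: Preserving and increasing local edge-connectivity in mixed graphs. SIAM J. Discrete Math. 8 (1995)
2. Bosman, T., Olver, N.: Improved approximation algorithms for inventory problems. IPCO (2020); arXiv:1912.00101
3. Byrka, J., Aardal, K.: An optimal bifactor approximation algorithm for the metric uncapacitated facility location problem. SIAM J. Comput. 39 (2010)
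4. Byrka, J., Lewandowski, M.: Concave connection cost Facility Location and the Star Inventory Routing problem. arXiv:1912.00770 (2019)
5. Chudak, F.A., Nagano, K.: Efficient solutions to relaxations of combinatorial problems with submodular penalties via the Lovász extension and non-smooth convex optimization. SODA (2007)
6. Chudak, F.A., Shmoys, D.B.: Improved approximation algorithms for the uncapacitated facility location problem. SIAM J. Comput. 33 (2003)
7. Du, D., Lu, R., Xu, D.: A primal-dual approximation algorithm for the facility location problem with submodular penalties. Algorithmica 63 (2012)
8. Geunes, J., Levi, R., Romeijn, H.E., Shmoys, D.B.: Approximation algorithms for supply chain planning and logistics problems with market choice. Math. Program. 130 (2011)
9. Grötschel, M., Lovász, L., Schrijver, A.: Geometric Algorithms and Combinatorial Optimization. Springer (1988)
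10. Guha, S., Khuller, S.: Greedy strikes back: improved facility location algorithms. J. Algorithms 31 (1999)
11. Haimovich, M., Rinnooy Kan, A.H.G.: Bounds and heuristics for capacitated routing problems. Math. Oper. Res. 10 (1985)
12. Hajiaghayi, M., Mahdian, M., Mirrokni, V.: Metric facility location at the approximation threshold. arXiv:2611.35229 (2026)
13. Hayrapetyan, A., Swamy, C., Tardos, É.: Network design for information networks. SODA (2005)
14. Jain, K., Mahdian, M., Markakis, E., Saberi, A., Vazirani, V.V.: Greedy facility location algorithms analyzed using dual fitting with factor-revealing LP. J. ACM 50 (2003)
15. Jiao, Y., Ravi, R.: Inventory routing problem with facility location. WADS (2019); arXiv:1905.00148
16. Li, S.: A 1.488 approximation algorithm for the uncapacitated facility location problem. Inf. Comput. 222 (2013)
17. Li, Y., Du, D., Xiu, N., Xu, D.: Improved approximation algorithms for the facility location problems with linear/submodular penalties. Algorithmica 73 (2015)
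18. OpenAI: The approximation threshold for metric k-median. Preprint, github.com/openai/math (2026)
19. Sviridenko, M.: An improved approximation algorithm for the metric uncapacitated facility location problem. IPCO (2002)
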